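\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[A Whitehead theorem for planar continua]{Descent for maps into a product of two curves with application: a Whitehead theorem for arbitrary planar continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The median geometry of a product of two trees is used to show that maps into a subset of a product of two curves, and homotopies between such maps, descend along open surjections of finite dimensional compacta.

It follows that a map between arbitrary planar or one dimensional compacta is a homotopy equivalence iff it induces isomorphisms on $\pi_0$ and $\pi_1$ of the spaces of maps from the Cantor set. No local connectivity is assumed. We deduce that pointwise smooth dendroids are hereditarily contractible, answering a question of Czuba.
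\end{abstract}

\maketitle

\section{Introduction}

Which invariants determine the homotopy type of a planar continuum?

For locally connected continua the answer is the fundamental group. Fabel \cite{Fabel} showed that maps from a planar Peano continuum to a planar set are homotopic if they agree on $\pi_1$, and asked whether Whitehead's theorem holds for planar Peano continua. After work of Eda \cite{Eda} in dimension one and of Conner and Kent \cite{CK}, Kent \cite{Kent} proved that it does, and that $\pi_1$ is a complete homotopy invariant of planar and one dimensional Peano continua.

As Fabel points out, all of this fails for general planar continua. There are noncontractible planar continua with trivial homotopy groups and trivial shape. Even the problem of deciding which curves are contractible is an old one \cite{Ch}. It was solved for fans by Graham and Oversteegen \cite{Gr,Ov}.

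We show that local connectivity can be dropped altogether, provided points and loops are replaced by families of points and loops indexed by the Cantor set $C$. If $X$ and $Y$ are \textbf{arbitrary} planar or one dimensional compacta, then $f:X\to Y$ is a homotopy equivalence if and only if the induced map of function spaces $X^C\to Y^C$ is bijective on path components and on fundamental groups (Theorem \ref{white}). The fundamental groupoids of such function spaces classify maps up to homotopy, and they classify these compacta up to homotopy equivalence (Theorem \ref{classify}). In particular $X$ is contractible if and only if every map $C\times S^1\to X$ is inessential (Corollary \ref{contract}). All of this holds for compact subsets of any product of two curves.

The invariant is larger than $\pi_1$, as it must be, and we do not reprove that $\pi_1$ alone suffices for Peano continua. Its use is that homotopies need only be constructed over a zero dimensional parameter space. To illustrate, Czuba \cite{Cz1,Cz2} proved that hereditarily contractible dendroids are pointwise smooth, and asked about the converse. W.~J.~Charatonik \cite{WJ} showed that pointwise smooth dendroids have contractible hyperspaces, but to our knowledge the question has remained open (see \cite{Mac} for a survey of this class). Theorem \ref{czuba} answers it affirmatively.

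Theorem \ref{white} is not a formal fact about function spaces. It fails for three dimensional continua even when $X^C\to Y^C$ is a weak homotopy equivalence (Example \ref{ex3}). For subsets of products of curves it also fails if $C$ is replaced by a convergent sequence (Example \ref{exseq}).

The heart of the paper is a descent theorem (Theorem \ref{descent}). We are given a map $a:K\to Y$ and an open surjection $K\to Z$, such that $a$ is constant on fibres up to coherent homotopy, and we must make it constant on fibres. The arguments of \cite{CCZ,Kent} move points along canonical shortest paths. Without local connectivity such paths do not vary continuously, and nearby values of $a$ may be joined only by long paths. We therefore work with germs of maps in place of points. The germs determine two trees, and they are dense in a median subalgebra of the product. The median of three independent copies of a germ turns out not to depend on the copies. This gives local solutions with arbitrarily small error, which we patch together by successive approximation.

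Several ideas come from elsewhere. Testing a space by profinite sets is the viewpoint of condensed mathematics, and for $Y=S^1$ Theorem \ref{descent} is a form of cohomological descent \cite{Sch}. Our two trees are relatives of the one dimensional quotients of Cannon and Conner \cite{CC} and of Guirardel's core \cite{Gu}. The use of a median to fill spheres is due to van Mill and van de Vel \cite{vM}. The patching follows the selection arguments of Michael \cite{M2} and Uspenskij \cite{Us}.

\section{Definitions and notation}

Maps are continuous and $I=[0,1]$. A \textbf{compactum} is a nonempty compact metric space. A \textbf{curve} is a compactum of dimension at most one, not necessarily connected. A space has \textbf{rank at most two} if it embeds in a product of two curves. This includes all curves and all planar sets. Products carry the maximum metric.

For spaces $L$ and $Y$, let $\Pi(L,Y)$ be the groupoid whose objects are the maps $L\to Y$ and whose \textbf{arrows} are the homotopies $L\times I\to Y$, taken up to homotopy relative to $L\times\partial I$. Arrows are composed from left to right. If $L$ is a compactum, this is the fundamental groupoid of $Y^L$. A map $u:L'\to L$ induces a pullback functor $u^*$. The \textbf{tracks} of a homotopy $H$ are the paths $H(l,\cdot)$.

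Given $q:P\to W$ and a nonempty finite set $J$, the fibre power $P^{[J]}\subset P^J$ consists of the tuples whose coordinates have a common image in $W$. Its coordinate projections are $p_j$. We write $P^{[n]}$ if $J=\{1,\dots,n\}$. If $q$ is an open surjection, so are the maps $P^{[J]}\to W$, and so is $P\times_W W'\to W'$ for any map $W'\to W$. A map is \textbf{inductively open} if its restriction to some subspace is an open surjection.

\begin{definition}
A \textbf{cocycle} for $q:P\to W$ with values in $Y$ is a map $a:P\to Y$ together with an arrow $h:ap_1\to ap_2$ of $\Pi(P^{[2]},Y)$, such that $h_{12}h_{23}=h_{13}$ on $P^{[3]}$. Here $h_{ij}=(p_i,p_j)^*h$.
\end{definition}

If $B$ is a metric space, the \textbf{Rips complex} $R(B,\eta)$ has as simplices the finite subsets of diameter less than $\eta$. We identify a simplicial complex with its realization in the weak topology, so compact subsets lie in finite subcomplexes.

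In a uniquely arcwise connected space $[x,y]$ is the arc from $x$ to $y$. The \textbf{median} $\med(x,y,z)$ is the common point of $[x,y]$, $[y,z]$ and $[x,z]$.

\section{Obtaining zero dimensional covers}

The Cantor set enters only through the following standard construction.

\begin{lemma}\label{res}
For each compactum $W$ there are a zero dimensional compactum $K$ and an inductively open map $q:K\to W$, such that every map from a zero dimensional compactum to $W$ lifts to $K$.
\end{lemma}

\begin{proof}
Let $\mathcal U_n$ be a finite open cover of $W$ of mesh less than $1/n$. Let $K\subset\prod\mathcal U_n$ be the closed set of sequences $(U_n)$ with $\bigcap\overline{U_n}\neq\emptyset$, and let $q$ send such a sequence to the point of intersection. Then $q$ is continuous. Let $P\subset K$ consist of the sequences with $\bigcap U_n\ne\emptyset$. The set of points of $P$ beginning with $U_1,\dots,U_n$ has image $U_1\cap\dots\cap U_n$. Thus $q|P$ is an open surjection.

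If $b:L\to W$ and $L$ is a zero dimensional compactum, there are locally constant functions $u_n:L\to\mathcal U_n$ with $b(l)\in u_n(l)$. Then $(u_n)$ lifts $b$.
\end{proof}

We call such a map $q$ a \textbf{resolution} of $W$.

\section{The median geometry of germs}\label{germs}

In this section and the next two, we fix a compactum $W$, an open surjection $q:P\to W$, curves $M_1$ and $M_2$, a compact set $Y\subset M_1\times M_2$, and a cocycle $(a,h)$ for $q$ with values in $Y$.

\subsection{Marked maps and their germs}

Let $L\subset P^{[J]}$ be open. A \textbf{marked map} on $L$ is a map $b:L\to Y$ with arrows $\theta_j:ap_j\to b$ $(j\in J)$ such that $\theta_i=h_{ij}\theta_j$. By the cocycle identity, any one $\theta_j$ may be prescribed and it determines the rest. So marked maps can be restricted to open subsets, and pulled back to $P^{[J']}$ for $J'\supset J$.

A homotopy from $(b,\theta)$ to $(b',\theta')$ is \textbf{admissible} if it represents $\theta_j^{-1}\theta'_j$, an arrow which does not depend on $j$. Admissible homotopies exist between any two marked maps on $L$. They can be concatenated, and they are unique up to homotopy relative to the ends.

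Fix $w\in W$. For nonempty finite $J\subset q^{-1}(w)\times\mathbb N$, let $z_J\in P^{[J]}$ be the point whose $(k,n)$ coordinate is $k$. A \textbf{germ} at $w$ is represented by a marked map $b$ on a neighborhood of some $z_J$. Two marked maps represent the same germ if, for some larger $J'$, their pullbacks agree near $z_{J'}$, markings included. The \textbf{value} of the germ is $b(z_J)\in Y$.

Suppose $L$ is a neighborhood of $z_J$, $Q$ is an interval or a triangle, and $F:L\times Q\to Y$ is a map with one slice $F(\cdot,u_0)$ marked. Transport along paths in $Q$ marks every slice. We obtain a function from $Q$ to the set of germs, which we call a \textbf{path} or a \textbf{disk} of germs. Values vary continuously on paths and disks, and a path in the triangle of a disk gives a path of germs.

The properties of admissible homotopies show that any two germs are joined by a path, that paths can be concatenated, and that any three paths forming a triangle bound a disk.

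\subsection{Two trees}

For $i=1,2$, let $d_i(\alpha,\beta)$ be the infimum, over paths of germs from $\alpha$ to $\beta$, of the diameter of the projection to $M_i$ of the set of values. This is a pseudometric. Let $T_i$ be the associated metric space. A path of germs determines a continuous path in $T_i$. Two germs with $d_i(\alpha,\beta)<r$ are joined by a path of germs of $d_i$-diameter less than $r$.

\begin{lemma}\label{tree}
$T_i$ is uniquely arcwise connected, and $\diam[x,y]=d_i(x,y)$.
\end{lemma}

\begin{proof}
We first claim that for any triangle of paths of germs and any $\varepsilon>0$, there are points on the three sides at mutual $d_i$-distance less than $\varepsilon$.

Fill in a disk. Its values give a map from the triangle $\Delta$ to $M_i$. Cover $M_i$ by finitely many open sets of diameter less than $\varepsilon$, no three of which meet. The components of their preimages form an open cover of $\Delta$ by path connected sets, no three of which meet. It suffices to show that one of these components meets all three sides. If not, label each by a side which it misses. By Sperner's lemma three components with different labels meet, a contradiction. This proves the claim.

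Suppose $T_i$ contains a simple closed curve, and cut it into three arcs. By subdividing finely, we can join germs representing the three corners by paths of germs lying arbitrarily near these arcs. By the claim and compactness the three arcs have a common point, which is false. So $T_i$ is path connected and contains no simple closed curve. Every path from $x$ to $y$ therefore contains $[x,y]$, which gives the second statement.
\end{proof}

Let $d$ be the metric of $T_1\times T_2$, and take medians in this product coordinatewise. We will use two facts constantly.
\begin{itemize}
\item[(M1)] An open or closed ball containing two of $x,y,z$ contains $\med(x,y,z)$.
\item[(M2)] The median is $1$-Lipschitz in each variable.
\end{itemize}
Both are checked in each factor using Lemma \ref{tree}. For (M1), if $o$ is the centre then $[x,y]\subset[o,x]\cup[o,y]$. For (M2), the points $\med(x,y,z)$ and $\med(x',y,z)$ are either equal or both on $[x,x']$.

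We use the same letter for a germ and for its image in $T_1\times T_2$. The next lemma is where it matters that there are only two factors.

\begin{lemma}\label{median}
The closure of the set of germs in $T_1\times T_2$ is closed under medians.
\end{lemma}

\begin{proof}
By (M2) it suffices to treat three germs $\alpha,\beta,\gamma$. Let $(m_1,m_2)$ be their median, let $\varepsilon>0$, and let $F_i$ be the set of germs at $d_i$-distance less than $\varepsilon$ from $m_i$. Since $m_i$ is represented by a germ, any two members of $F_i$ are joined by a path of germs in $F_i$. We must show $F_1\cap F_2\neq\emptyset$.

Suppose not. Then the image of $F_2$ in $T_1$ lies in a single path component $B$ of $T_1\setminus\{m_1\}$. At most one of $\alpha,\beta,\gamma$ lies in $B$, so assume $\alpha$ and $\beta$ do not. If $\alpha\notin F_1$, follow a path of germs from $\alpha$ to a representative of $m_1$, and stop when the $d_1$-distance to $m_1$ first equals $\varepsilon/2$. This path avoids $m_1$, hence $B$, hence $F_2$, and it ends in $F_1$. Do the same for $\beta$, and connect the two ends within $F_1$.

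We obtain a path of germs from $\alpha$ to $\beta$ which avoids $F_2$. But its image in $T_2$ must pass through $m_2$, a contradiction.
\end{proof}

\subsection{Finding invariant points}

The group $\Gamma$ of permutations of $\mathbb N$ acts on germs by relabelling coordinates. It preserves paths and values, so it acts isometrically on each $T_i$. Let $S_w$ be the set of $\Gamma$-fixed points in the closure of the set of germs in $T_1\times T_2$. By Lemma \ref{median}, $S_w$ is closed under medians. Informally, its points are germs which depend only on the point of $W$.

A germ $\alpha$ is \textbf{supported} in a finite set $F\subset\mathbb N$ if it has a representative with $J\subset q^{-1}(w)\times F$. Then $g\alpha$ depends only on $g|F$. If $\alpha_1,\dots,\alpha_n$ are supported in $F$, we call the copies $g_1\alpha_1,\dots,g_n\alpha_n$ \textbf{independent} when the sets $g_jF$ are pairwise disjoint.

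\begin{lemma}\label{centre}
The median $c(\alpha)$ of three independent copies of a germ $\alpha$ does not depend on the copies, and it belongs to $S_w$. The function $c$ is $3$-Lipschitz, and $d(c(\alpha),x)\le d(\alpha,x)$ for $x\in S_w$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_4$ be independent copies. Regard $\alpha_1$ as a root of $T_i$. Two of the three branch points $\med(\alpha_1,\alpha_2,\alpha_3)$, $\med(\alpha_1,\alpha_2,\alpha_4)$, $\med(\alpha_1,\alpha_3,\alpha_4)$ coincide. Every permutation of the four copies is realized by an element of $\Gamma$, so all four triples have the same median in $T_i$.

Thus the median is unchanged if one copy is replaced by a copy independent of all three. Any two independent triples are connected by such replacements, through a triple independent of both. So $c(\alpha)$ is well defined and fixed by $\Gamma$, and it lies in $S_w$ by Lemma \ref{median}. The Lipschitz bound follows from (M2). The last inequality follows from (M1), since all copies of $\alpha$ are at the same distance from $x$.
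\end{proof}

\begin{lemma}\label{rips}
Let $B$ be a closed ball in $S_w$, let $\eta>0$ and let $m\ge0$. Every map $f:S^m\to R(B,\eta)$ is inessential in $R(B,3\eta)$.
\end{lemma}

\begin{proof}
Let $o$ be the centre of $B$ and let $x\in B$. Choose a path of germs $\gamma_t$ with $d(\gamma_0,o)<\eta$ and $d(\gamma_1,x)<\eta$. By Lemma \ref{centre}, (M1) and (M2), the path $\med(o,x,c(\gamma_t))$ is continuous, lies in $B$, and has its ends within $\eta$ of $o$ and $x$. So $R(B,\eta)$ is connected. This settles $m=0$.

Let $m\geq1$. Extend the median to barycentric combinations by
\[
\mu\Big(\sum r_xx,\ \sum s_yy,\ \sum t_zz\Big)=\sum r_xs_yt_z\,\med(x,y,z).
\]
By (M1) and (M2), $\mu$ sends triples of points of $R(B,\eta)$ into $R(B,3\eta)$, continuously on finite subcomplexes. Suppose two of its arguments equal a point $u$ of a simplex $\sigma$. By (M1) each vertex occurring in the result is within $\eta$ of each vertex of $\sigma$. So $u$ and the result lie in a common simplex of $R(B,3\eta)$.

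Choose three disjoint open round caps $D_j\subset S^m$, and retractions $r_j$ of the ball $B^{m+1}$ onto the cells $S^m\setminus D_j$. At each point of $S^m$ at least two of the maps $fr_j$ agree with $f$. Hence the map $\mu(fr_1,fr_2,fr_3)$, defined on $B^{m+1}$, is linearly homotopic to $f$ on $S^m$.
\end{proof}

\section{Spreading germs over open sets}

The trees at different points of $W$ cannot be compared directly. We compare representatives instead.

A \textbf{sheet} $s$ is a marked map on an open set $L_s$ in some $P^{[n]}$. The image of $L_s$ in $W$ is an open set $\dom s$. We say $s$ is defined at $w$ if $w\in\dom s$.

\begin{definition}
For sheets $s,t$ defined at $w$, let $\delta_w(s,t)$ be the infimum of the numbers $r$ with the following property. There are an open set $O$ in some $P^{[m]}$ whose image contains $w$, and admissible homotopies $H_1,H_2$ from $s$ to $t$ on $L_s\times_WL_t\times_WO$, such that every track of $H_i$ projects to a set of diameter at most $r$ in $M_i$.
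\end{definition}

The two sheets use separate coordinates even if $s=t$. So $\delta_w(s,s)$ need not vanish. It measures how far $s$ is from being a function on $W$. We record four properties.
\begin{itemize}
\item[(D1)] $\delta_w$ is symmetric, is at most $\diam(M_1\times M_2)$, and satisfies the triangle inequality.
\item[(D2)] The set of $w$ with $\delta_w(s,t)<r$ is open.
\item[(D3)] If $l\in L_s$ and $l'\in L_t$ lie over $w$, then $s(l)$ and $t(l')$ are at distance at most $\delta_w(s,t)$.
\item[(D4)] Restricting sheets, while keeping them defined at $w$, does not increase $\delta_w$.
\end{itemize}
For the triangle inequality, concatenate homotopies, taking for $O$ the fibre product of the two given sets $O$ with the open set carrying the middle sheet. Property (D2) holds since the image of $O$ is open. The rest is immediate.

For each sheet $s$ defined at $w$, choose a point $(l_1,\dots,l_n)\in L_s$ over $w$, and label the $j$th coordinate by $(l_j,j)$. This gives a germ $\alpha_s$ and a point $x_s=c(\alpha_s)\in S_w$.

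\begin{lemma}\label{compare}
We have $d(x_s,x_t)\le\delta_w(s,t)$. Conversely, let $\mathcal F$ be a finite set of sheets defined at $w$, let $E\subset S_w$ be finite, and let $\kappa>0$. Then there are sheets $s_x$ $(x\in E)$ defined at $w$ such that, for $x,y\in E$ and $t\in\mathcal F$,
\[
\delta_w(s_x,s_y)<d(x,y)+\kappa,\qquad
\delta_w(s_x,t)<d(x,x_t)+2\delta_w(t,t)+\kappa.
\]
\end{lemma}

\begin{proof}
Independent copies of $\alpha_s$ and $\alpha_t$ are at distance at most $\delta_w(s,t)$. Indeed, on choosing a point of $O$ over $w$ and giving its coordinates unused labels, $H_1$ and $H_2$ become paths of germs. By (M1), $x_s$ is within $\delta_w(s,t)$ of every copy of $\alpha_t$. Applying (M1) again gives $d(x_s,x_t)\le\delta_w(s,t)$. Taking $s=t$, we also see that every copy of $\alpha_t$ is within $\delta_w(t,t)$ of $x_t$.

Choose germs $\beta_x$ with $d(\beta_x,x)<\kappa/2$. Let the finite set $F$ support all the $\beta_x$ and $\alpha_t$, and choose $g\in\Gamma$ with $gF\cap F=\emptyset$. Since $g$ fixes $S_w$,
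\[
d(\beta_x,g\beta_y)<d(x,y)+\kappa,\qquad
d(\beta_x,g\alpha_t)<d(x,x_t)+\delta_w(t,t)+\kappa.
\]
Each inequality is witnessed by two admissible homotopies defined near some $z_J$. By compactness of $I$, the strict bound on the track of $z_J$ holds uniformly for all tracks on a smaller neighborhood. We may take this neighborhood of the form $L\times_WL'\times_WO$, where $L$ and $L'$ involve the coordinates of the two germs and $O$ involves the remaining ones.

There are finitely many inequalities. So we can choose representatives $s_x$ of $\beta_x$, and restrictions $\hat t$ of $t$, on sets so small that $\delta_w(s_x,s_y)$ and $\delta_w(s_x,\hat t)$ obey the same bounds. Finally $\delta_w(\hat t,t)\le\delta_w(t,t)$ by (D4), and we apply the triangle inequality.
\end{proof}

\section{Patching sheets into a map}

We cover $W$ by sheets which nearly agree, improve the agreement by small changes, and pass to a limit. The patching device is a finite dimensional form of a selection theorem of Uspenskij \cite{Us}. We include a proof.

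\begin{lemma}\label{select}
Suppose $\dim W\le n$. For $w\in W$ let $R_0(w)\subset\dots\subset R_n(w)$ be nonempty subcomplexes of one simplicial complex $\Sigma$. Assume that
\begin{enumerate}
\item for each simplex $\sigma$ and each $m$, the set $\{w:\sigma\in R_m(w)\}$ is open;
\item for $m<n$, every map $S^m\to R_m(w)$ is inessential in $R_{m+1}(w)$.
\end{enumerate}
Then there is a finite open cover $\{V_t\}$ of $W$, indexed by vertices of $\Sigma$, such that $\{t:w\in V_t\}$ is a simplex of $R_n(w)$ for every $w$.
\end{lemma}

\begin{proof}
For $m\le n$ we construct a finite open cover $\mathcal U_m$, and a map $g_m$ from the $m$-skeleton of its nerve to $\Sigma$, with $g_m(\sigma)\subset R_m(w)$ whenever $w\in\bigcap\sigma$. For $m=0$ use (1) and compactness.

Given $\mathcal U_m$ and $g_m$, choose closed sets $F_U\subset U$ $(U\in\mathcal U_m)$ whose interiors cover $W$. Let $\sigma_w$ be the simplex spanned by the members containing $w$. By (2), the restriction of $g_m$ to the $m$-skeleton of $\sigma_w$ extends to a map $e_w$ of its $(m+1)$-skeleton into $R_{m+1}(w)$. By (1), $w$ has a neighborhood $O_w$ such that $e_w$ maps into $R_{m+1}(w')$ for all $w'\in O_w$. Shrink $O_w$ so that it misses $F_U$ whenever $w\notin U$.

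Choose $\mathcal U_{m+1}$ so fine that each member $V$ lies in some $F_{\lambda(V)}$, and the union of the members of each simplex $\tau$ of its nerve lies in some $O_{w(\tau)}$. Then $\lambda$ is simplicial and $\lambda(\tau)\subset\sigma_{w(\tau)}$. Let $g_{m+1}$ be $g_m\lambda$ on the $m$-skeleton, and $e_{w(\tau)}\lambda$ on each $(m+1)$-simplex $\tau$.

Since $\dim W\le n$, some partition of unity subordinate to $\mathcal U_n$ maps $W$ into the $n$-skeleton of the nerve. Compose this map with $g_n$, and let $V_t$ be the set where the barycentric coordinate of $t$ is positive.
\end{proof}

\begin{theorem}\label{extend}
With the data fixed in Section \ref{germs}, suppose $W$ is finite dimensional. Let $N_0,N_1\subset W$ be open, let $A\subset N_0\cup N_1$ be closed in $W$, and let $\varphi:N_0\cup N_1\to Y$ be a map. Suppose there are arrows $\theta^k:a\to\varphi q$ on $q^{-1}(N_k)$ such that
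\begin{equation}\label{compat}
p_1^*\theta^k=h\cdot p_2^*\theta^l\quad\text{over }N_k\cap N_l,\qquad k,l\in\{0,1\}.
\end{equation}
Then $\varphi|A$ extends to a map $W\to Y$.
\end{theorem}

\begin{proof}
Let $n=\dim W$. The pair $(\varphi q,\theta^k)$ is a sheet $\varphi^k$ with $\dom\varphi^k=N_k$. By \eqref{compat} the stationary homotopy from $\varphi^k$ to $\varphi^l$ is admissible, so $\delta_w(\varphi^k,\varphi^l)=0$ on $N_k\cap N_l$.

An \textbf{$\varepsilon$-section} is a finite open cover $\{U_j\}$ of $W$, with sheets $s_j$ satisfying $U_j\subset\dom s_j$, such that
\begin{itemize}
\item $\delta_w(s_i,s_j)<\varepsilon$ for $w\in U_i\cap U_j$, including the case $i=j$;
\item $s_j$ is $\varphi^0$ or $\varphi^1$ whenever $U_j$ meets $A$.
\end{itemize}
For large $\varepsilon$ one exists. Use $\varphi^k$ on $N_k$, and $a$ with its identity marking on $W\setminus A$.

\textbf{Claim.} Given an $\varepsilon$-section $(U_j,s_j)$ and $0<\eta\le\varepsilon$, there is an $\eta$-section $(V_t,t)$ with $\delta_w(t,s_j)<(4n+4)\varepsilon$ for $w\in V_t\cap U_j$.

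For $0\le m\le n$ put $\eta_m=4^{m-n}\eta$ and $r_m=(4m+3)\varepsilon$. If $w\in A$, let $R_m(w)$ be the full simplex on $\{\varphi^k:w\in N_k\}$. If $w\notin A$, a finite set $\sigma$ of sheets defined at $w$ is a simplex of $R_m(w)$ when
\begin{itemize}
\item $\delta_w(t,t')<\eta_m$ for all $t,t'\in\sigma$, including $t=t'$;
\item for each $t\in\sigma$ there is $j$ with $w\in U_j$ and $\delta_w(t,s_j)<r_m$.
\end{itemize}
These two conditions are open by (D2), they are satisfied by the simplices assigned to points of $A$, and $A$ is closed. So hypothesis (1) of Lemma \ref{select} holds. Nonemptiness and hypothesis (2) are clear for $w\in A$.

Suppose $w\notin A$. Fix $j$ with $w\in U_j$ and let $o=x_{s_j}$. Lemma \ref{compare} with $\mathcal F=\{s_j\}$, $E=\{o\}$ and $\kappa=\eta_0$ gives a vertex $s_o$ of $R_0(w)$.

Now let $f:S^m\to R_m(w)$ have image in a finite subcomplex $D$. Let $B$ be the closed ball in $S_w$ of radius $r_m+\varepsilon$ about $o$. By Lemma \ref{compare}, $t\mapsto x_t$ is a simplicial map $\xi:D\to R(B,\eta_m)$. By Lemma \ref{rips}, $\xi f$ is inessential in a finite subcomplex $D'\supset\xi(D)$ of $R(B,3\eta_m)$.

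Apply Lemma \ref{compare} with $E$ the vertex set of $D'$, with $\mathcal F$ consisting of $s_j$ and the vertices of $D$, and with $\kappa=\eta_m$. For $x,y$ in a simplex of $D'$ and $t,t'$ in a simplex of $D$ we get
\[
\delta_w(s_x,s_y)<4\eta_m,\qquad \delta_w(s_x,s_j)<r_m+4\varepsilon,\qquad
\delta_w(s_{x_t},t')<4\eta_m.
\]
By the first two inequalities, $x\mapsto s_x$ is a simplicial map $D'\to R_{m+1}(w)$. By the third, its composite with $\xi$ is contiguous to the inclusion of $D$. Hence $f$ is inessential in $R_{m+1}(w)$. Lemma \ref{select} now proves the claim.

Apply the claim repeatedly to obtain $\varepsilon_i$-sections with $\varepsilon_{i+1}=\varepsilon_i/2$. For each $i$ and $w$, choose a member $(U,s)$ of the $i$th section with $w\in U$, choose $l\in L_s$ over $w$, and put $g_i(w)=s(l)$. By the claim and (D3), the functions $g_i$ and $g_{i+1}$ differ by at most $(4n+4)\varepsilon_i$. So they converge uniformly to a function $g:W\to Y$, and $g=\varphi$ on $A$.

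The map $L_s\to W$ is open, so each $w'$ near $w$ lies under a point $l'$ near $l$. Then $s(l')$ is near $g_i(w)$, and it is within $\varepsilon_i$ of $g_i(w')$ by (D3). Thus the oscillation of $g_i$ at each point is at most $2\varepsilon_i$, and $g$ is continuous.
\end{proof}

\section{Ingredients for the proof of Theorem \ref{czuba}}

This section is needed only for Czuba's question.

A \textbf{dendroid} is an arcwise connected continuum in which any two subcontinua have connected intersection. It is a uniquely arcwise connected curve, and its subcontinua are dendroids. A point $p$ is \textbf{initial} at $x$ if $[x_n,p]\to[x,p]$ in the Hausdorff metric whenever $x_n\to x$. The dendroid is \textbf{pointwise smooth} if there is an initial point at every $x$.

Fix a pointwise smooth dendroid $X$, and let $\rho(x,y)=\diam[x,y]$. This is a metric, generally finer than the given one. The \textbf{Fr\'echet distance} between paths in $X$ is the infimum of their uniform distances after monotone reparametrization. Moving an endpoint of an arc by $\varepsilon$ in the metric $\rho$ changes the arc by at most $\varepsilon$ in Fr\'echet distance.

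We use Michael's theorem \cite{M1} that a lower semicontinuous function from a zero dimensional compactum to the nonempty closed subsets of a complete metric space has a continuous selection.

\subsection{Contracting families of points}

\begin{lemma}\label{frechet}
If $p$ is initial at $x$ and $x_n\to x$, then $[x_n,p]\to[x,p]$ in Fr\'echet distance.
\end{lemma}

\begin{proof}
Suppose $u_n$ precedes $v_n$ on $[x_n,p]$, with $u_n\to u$ and $v_n\to v$. We claim that $v$ does not strictly precede $u$ on $[x,p]$. Otherwise pick $y$ strictly between them. Along a subsequence, the arcs $[x_n,u_n]$, $[u_n,v_n]$ and $[v_n,p]$ converge to subarcs of $[x,p]$ containing $y$. So they contain points $y^1_n,y^2_n,y^3_n$ tending to $y$. Let $p'$ be initial at $y$. Since $u_n\in[y_n^1,y_n^2]\subset[y^1_n,p']\cup[y^2_n,p']$, we get $u\in[y,p']$. Likewise $v\in[y,p']$. This is impossible, as $y$ lies strictly between $u$ and $v$.

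Now cut $[x,p]$ into small arcs at points $z_j$, and choose $z^n_j\in[x_n,p]$ tending to $z_j$. By the claim these points are in the right order for large $n$, and all limit points of the arcs $[z_j^n,z^n_{j+1}]$ lie in $[z_j,z_{j+1}]$.
\end{proof}

In limits as $k'\to k$ we allow $k'=k$.

\begin{lemma}\label{omega}
Let $K$ be a compactum and $k\in K$. Let the function $b:K\to X$ be continuous at $k$, with $b(k)=x$. The set of limit points of the arcs $[b(k'),x]$ as $k'\to k$ has the form $[x,\omega(b)]$. Moreover
\begin{enumerate}
\item $[b(k'),\omega(b)]\to[x,\omega(b)]$ in Fr\'echet distance as $k'\to k$;
\item there are $k_n\to k$ and $z_n\in[b(k_n),x]$ with $\rho(z_n,\omega(b))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be initial at $x$. Let $z(k')$ be the first point of $[b(k'),p]$ on $[x,p]$, and let $\omega(b)$ be the upper limit of $z(k')$ in the order of $[x,p]$. By Lemma \ref{frechet}, the Fr\'echet distance between $[b(k'),z(k')]$ and $[x,z(k')]$ tends to zero. For each $y\in[x,p]$ we have $[b(k'),y]=[b(k'),z(k')]\cup[z(k'),y]$. All the assertions follow on taking $y=x$ and $y=\omega(b)$.
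\end{proof}

\begin{lemma}\label{points}
Every map $C\to X$ is inessential.
\end{lemma}

\begin{proof}
Let $\omega_x$ be the point given by Lemma \ref{omega} for the identity of $X$ at $x$. We claim that if $x_j\to x$, then the concatenated path $[x_j,\omega_{x_j}][\omega_{x_j},\omega_x]$ tends to $[x,\omega_x]$ in Fr\'echet distance.

By Lemma \ref{omega} there is $x_j'$ within $1/j$ of $x_j$ such that $[x_j',\omega_{x_j}]$ is within $1/j$ of $[x_j,\omega_{x_j}]$, and such that some $z_j\in[x'_j,x_j]$ has $\rho(z_j,\omega_{x_j})<1/j$. For one of the points $u_j\in\{x_j,x_j'\}$ we have $z_j\in[u_j,\omega_x]$. The arc $[u_j,\omega_x]=[u_j,z_j][z_j,\omega_x]$ is then within $2/j$ of our path, and it tends to $[x,\omega_x]$. This proves the claim.

Fix $o\in X$. Let $G(x)\subset X^I$ be the closure of the set of paths from $x$ to $o$ which begin by running monotonically along $[x,\omega_x]$. By the claim, $G$ is lower semicontinuous. Given $b:C\to X$, a continuous selection of $Gb$ is a homotopy from $b$ to a constant.
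\end{proof}

\subsection{Contracting families of loops}

For $k\in C$, consider the functions $C\to X$ which are continuous at $k$, with the pseudometric
\[
\rho_k(b,b')=\limsup_{k'\to k}\rho(b(k'),b'(k')).
\]
Let $X_k$ be the associated metric space. The constants form a copy of $(X,\rho)$.

\begin{lemma}\label{flow}
$X_k$ contains no simple closed curve. Points at distance less than $r$ in $X_k$ are joined by a path of diameter at most $9r$.
\end{lemma}

\begin{proof}
Let $x=b(k)$ and $\ell(b)=\rho(x,\omega(b))$. For $y\in[x,\omega(b)]$, choose $b^y(k')\in[b(k'),\omega(b)]$ tending to $y$ as $k'\to k$. By Lemma \ref{omega}(1), $\rho_k(b^y,b^{y'})=\rho(y,y')$ for all such choices. So the points $b^y$ form an arc of diameter $\ell(b)$ from $b$ to the constant $\omega(b)$. Call it the \textbf{flow line} of $b$.

Suppose $\rho_k(b,b')<r$ and $\ell(b)>2r$. We claim that $\omega(b')=\omega(b)$, and that $b^y=b'^y$ whenever $y\in[x,\omega(b)]$ and $\rho(x,y)>r$.

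Let $x'=b'(k)$, and take $k_n,z_n$ as in Lemma \ref{omega}(2). For large $n$, the point $z_n$ is at $\rho$-distance more than $r$ from both $b(k_n)$ and $x$. Since
\[
[b(k_n),x]\subset[b(k_n),b'(k_n)]\cup[b'(k_n),x']\cup[x',x],
\]
we get $z_n\in[b'(k_n),x']$, and so $\omega(b)\in[x',\omega(b')]$. In particular $\ell(b')>r$, and the same argument gives $\omega(b')\in[x,\omega(b)]$. If these two points were distinct, $[x,x']$ would contain both, contradicting $\ell(b)>2r$. The rest of the claim follows from $[b(k'),\omega(b)]\subset[b(k'),b'(k')]\cup[b'(k'),\omega(b)]$.

In the situation of the claim, choose $y$ with $\rho(x,y)=2r$. The two flow lines, followed as far as $b^y$, form a path of diameter at most $5r$ from $b$ to $b'$. The case $\ell(b')>2r$ is symmetric. If $\ell(b),\ell(b')\le2r$, the two flow lines and the arc of constants between their ends form a path of diameter at most $9r$.

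The claim also shows that $\omega$ is locally constant off the constants. It shows further that if $b'$ is close enough to $b$, then the flow lines of $b$ and $b'$ coincide outside any given ball about $b$. (For constant $b$, apply the claim with the roles reversed to get $\ell(b')\le2r$.) So for each $e\in X_k$, the property that the flow line of $b$ contains $e$ is locally constant in $b\in X_k\setminus\{e\}$.

Suppose $S\subset X_k$ is a simple closed curve. It contains a nonconstant point $b$. For $y\ne b(k)$ the set $S\setminus\{b^y\}$ is connected and contains $b$, so $b^y$ lies on the flow line of every point of $S$. Letting $y\to b(k)$, the same holds for $b$. Hence every point of $S$ is nonconstant, $\omega$ is constant on $S$, and any two points $b,b'\in S$ lie on each other's flow lines. This forces $b(k)=b'(k)$ and then $b=b'$, a contradiction.
\end{proof}

\begin{lemma}\label{loops}
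Every map $\gamma:C\times S^1\to X$ is inessential.
\end{lemma}

\begin{proof}
By Lemma \ref{points} it suffices to extend $\gamma$ over $C\times B^2$. The maps $\gamma_k:S^1\to X_k$ given by $t\mapsto\gamma(\cdot,t)$ are equicontinuous. By Lemma \ref{flow} the image $D_k$ of $\gamma_k$ is a dendrite, in which each arc has diameter at most $9$ times the distance between its ends. Evaluation at $k$ is a $1$-Lipschitz map $e_k:D_k\to X$.

Let $G(k)\subset X^{B^2}$ be the closure of the set of maps $e_kF$, where $F:B^2\to D_k$ extends $\gamma_k$. It is nonempty, since dendrites are contractible. By Michael's theorem we need only show that $G$ is lower semicontinuous.

Given $F$ and $\varepsilon>0$, triangulate $B^2$ so finely that $F$ sends triangles, and every $\gamma_{k'}$ sends boundary edges, to sets of diameter less than $\varepsilon$. For each vertex $v$ choose $t_v\in S^1$ with $\gamma_k(t_v)=F(v)$, taking $t_v=v$ on the boundary. The pseudometric $\rho_k$ is upper semicontinuous in $k$. So for $k'$ near $k$, the points $\gamma_{k'}(t_v)$ of adjacent vertices are less than $\varepsilon$ apart, and $\gamma(k',t_v)$ is within $\varepsilon$ of $\gamma(k,t_v)$.

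Define $F':B^2\to D_{k'}$ as $\gamma_{k'}$ on $S^1$ and as $\gamma_{k'}(t_v)$ at each vertex $v$. Send the remaining edges to arcs. Fill each triangle inside the image of its boundary, which is a dendrite. Then $e_{k'}F'$ is within $30\varepsilon$ of $e_kF$.
\end{proof}

\section{Main results}

\begin{theorem}\label{descent}
Let $q:K\to Z$ be an inductively open map of finite dimensional compacta, and let $Y$ have rank at most two.
\begin{enumerate}
\item Let $f,g:Z\to Y$ be maps, and let $\theta:fq\to gq$ be an arrow with $p_1^*\theta=p_2^*\theta$ on $K^{[2]}$. Then $\theta=q^*\bar\theta$ for some arrow $\bar\theta:f\to g$. In particular $f$ and $g$ are homotopic.
\item For every cocycle $(a,h)$ for $q$ with values in $Y$, there are a map $g:Z\to Y$ and an arrow $\theta:a\to gq$ with $p_1^*\theta=h\cdot p_2^*\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The data, and the homotopies witnessing the hypotheses, are finitely many maps with compact domains. So we may assume $Y$ is compact. Let $P\subset K$ map openly onto $Z$. In each part we construct a finite dimensional compactum $W$ over $Z$. We then apply Theorem \ref{extend} to the open surjection $P\times_ZW\to W$ and a cocycle pulled back from $K$.

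(1) Let $M$ be the mapping cylinder of $q$, with projection $\pi:M\to Z$. Let $\nu:M\setminus Z\to K$ be the projection to the top. Represent $\theta$ by a homotopy $\Theta$ which is stationary on $[0,\frac13]$ and $[\frac23,1]$. Put
\begin{gather*}
W=M\times I,\qquad A=(M\times\partial I)\cup(K\times I),\\
N_0=(M\times[0,\tfrac13))\cup((M\setminus Z)\times I),\qquad N_1=M\times(\tfrac23,1].
\end{gather*}
Let $\varphi(m,t)$ be $f\pi(m)$ for $t<\frac13$, $g\pi(m)$ for $t>\frac23$, and $\Theta(\nu(m),t)$ for $m\notin Z$.

Use the cocycle consisting of $fq$ and the identity arrow. Let $\theta^0$ be given by the homotopy $s\mapsto\varphi(m,st)$, and let $\theta^1$ be the pullback of $\theta$ along the projection to $P$. Over $N_0\cap N_1$, the arrow $\theta^0$ is the pullback of $\theta$ along $\nu$. So \eqref{compat} follows from $p_1^*\theta=p_2^*\theta$.

Let $G:W\to Y$ extend $\varphi|A$. Its restriction to $Z\times I$ represents an arrow $\bar\theta:f\to g$. Sliding down the mapping cylinder shows $\theta=q^*\bar\theta$.

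(2) Represent $h$ by a homotopy $H$ which is stationary on $[0,\frac13]$ and $[\frac23,1]$. Form $T$ by attaching $K^{[2]}\times I$ to $K$, identifying $(k,k',0)$ with $k$ and $(k,k',1)$ with $k'$. Then $T$ is a finite dimensional compactum over $Z$, and $a$ and $H$ define a map $\varphi:T\to Y$.

Cover $T$ by the open sets $N_0=T\setminus(K^{[2]}\times[\frac13,\frac23])$ and $N_1=K^{[2]}\times(0,1)$. On $N_0$ we have $\varphi=a\sigma_0$, where $\sigma_0:N_0\to K$ is the evident retraction. On $N_1$ put $\sigma_1(k,k',t)=k$. The formula $s\mapsto H(k,k',st)$ gives an arrow $\zeta:a\sigma_1\to\varphi$ on $N_1$. Writing $p$ for the projection to $P$, set
\[
\theta^0=(p,\sigma_0)^*h\ \text{ on }P\times_ZN_0,\qquad
\theta^1=(p,\sigma_1)^*h\cdot\zeta\ \text{ on }P\times_ZN_1.
\]
Where $0<t<\frac13$, we have $\sigma_0=\sigma_1$ and $\zeta$ is trivial. Where $\frac23<t<1$, we have $\zeta=(\sigma_1,\sigma_0)^*h$. So \eqref{compat} follows from the cocycle identity.

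Let $W$ be the mapping cylinder of $T\to Z$, and let $A=T$ be its top. Pull $N_k$, $\varphi$ and $\theta^k$ back to the collar $W\setminus Z$. Theorem \ref{extend} gives $G:W\to Y$ extending $\varphi|T$. Let $g=G|Z$, and let $\theta$ be represented by $G$ on the cylinder under $K$. The restriction of $G$ to the cylinder under $K^{[2]}\times I$ shows $p_1^*\theta=h\cdot p_2^*\theta$.
\end{proof}

\begin{theorem}\label{white}
Let $X$ and $Y$ be compacta of rank at most two, for example arbitrary planar or one dimensional continua. A map $f:X\to Y$ is a homotopy equivalence if and only if the induced map $X^C\to Y^C$ is bijective on path components and is an isomorphism on fundamental groups at every base point.
\end{theorem}

\begin{proof}
Necessity is clear. The condition says that $\Pi(C,X)\to\Pi(C,Y)$ is an equivalence of groupoids. Each zero dimensional compactum $L$ is a retract of $L\times C\cong C$, so $\Pi(L,X)\to\Pi(L,Y)$ is also an equivalence.

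Let $q:K\to Y$ be a resolution. Choose $a:K\to X$ and an arrow $\eta:fa\to q$. There is a unique arrow $h:ap_1\to ap_2$ with $fh=(p_1^*\eta)(p_2^*\eta)^{-1}$. Faithfulness on $K^{[3]}$ shows that $(a,h)$ is a cocycle. Theorem \ref{descent}(2) gives $g:Y\to X$ and $\theta:a\to gq$ with $p_1^*\theta=h\cdot p_2^*\theta$. The two pullbacks of the arrow $(f\theta)^{-1}\eta:fgq\to q$ are then equal. By Theorem \ref{descent}(1), $fg\simeq\mathrm{id}_Y$.

It follows that $g$ also satisfies the condition of the theorem. So $gf'\simeq\mathrm{id}_X$ for some $f'$. Then $f\simeq fgf'\simeq f'$, and $gf\simeq\mathrm{id}_X$.
\end{proof}

\begin{corollary}\label{contract}
A compactum $X$ of rank at most two is contractible if and only if every map $C\times S^1\to X$ is inessential.
\end{corollary}

\begin{proof}
The condition implies that every map $C\to X$ is inessential. Hence $X$ and $X^C$ are path connected. It also implies that every loop in $X^C$ is inessential. Apply Theorem \ref{white} to the map from $X$ to a point. The converse is clear.
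\end{proof}

We can also dispense with a given map $f$. Let $\Pi_X$ be the system of groupoids $\Pi(L,X)$, where $L$ ranges over zero dimensional compacta, together with the pullback functors.

A \textbf{morphism} $\Phi:\Pi_X\to\Pi_Y$ is a pseudonatural transformation. That is, it consists of functors $\Phi:\Pi(L,X)\to\Pi(L,Y)$ and, for $u:L'\to L$, arrows $\tau_u(b):\Phi(bu)\to\Phi(b)u$ which are natural in $b$ and satisfy $\tau_{uv}(b)=\tau_v(bu)\cdot v^*\tau_u(b)$. Two morphisms are \textbf{conjugate} if their functors are related by natural isomorphisms commuting with the arrows $\tau$. A map $f$ induces a morphism $f_*$ in which every $\tau$ is trivial.

\begin{theorem}\label{classify}
Let $X$ be a finite dimensional compactum, and let $Y$ have rank at most two. Then $f\mapsto f_*$ is a bijection from homotopy classes of maps $X\to Y$ to conjugacy classes of morphisms $\Pi_X\to\Pi_Y$.

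Consequently, compacta $X$ and $Y$ of rank at most two are homotopy equivalent if and only if some morphism $\Pi_X\to\Pi_Y$ consists of equivalences of groupoids.
\end{theorem}

\begin{proof}
Homotopic maps induce conjugate morphisms. Let $q:K\to X$ be a resolution. If $\nu$ conjugates $f_*$ to $g_*$, then $p_1^*\nu(q)=\nu(qp_1)=\nu(qp_2)=p_2^*\nu(q)$. So $f\simeq g$ by Theorem \ref{descent}(1).

Now let $\Phi$ be a morphism. Put $a=\Phi(q)$ and $h=\tau_{p_1}(q)^{-1}\tau_{p_2}(q)$. For any map $(u,v):L\to K^{[2]}$ from a zero dimensional compactum we have $(u,v)^*h=\tau_u(q)^{-1}\tau_v(q)$. So $(a,h)$ is a cocycle. Take $g$ and $\theta$ from Theorem \ref{descent}(2).

Each object $b:L\to X$ has the form $qu$. The arrow $\nu(b)=\tau_u(q)\cdot u^*\theta$ from $\Phi(b)$ to $gb$ does not depend on the lift $u$, and $\nu(bv)=\tau_v(b)\cdot v^*\nu(b)$. Conjugating by $\nu$, we may assume that $\Phi(b)=gb$ for all objects and that $\Phi$ commutes with pullback.

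It remains to show $\Phi[B]=[gB]$ for a homotopy $B:L\times I\to X$. Let $r=(u,t):K'\to L\times I$ be a resolution, and put $B'(k,s)=B(u(k),s\,t(k))$. The arrow $\psi=\Phi[B']\cdot[gB']^{-1}$ is a loop at $gB_0u$. Its two pullbacks to $K'^{[2]}$ agree, because those of $B'$ do. By Theorem \ref{descent}(1), $\psi=r^*\bar\psi$ for a loop $\bar\psi$ at the map $(l,t)\mapsto gB_0(l)$.

This map does not depend on $t$, so $\bar\psi$ has the same restriction to $L\times\{0\}$ and to $L\times\{1\}$. Lifting both inclusions to $K'$, we see that the first restriction is trivial and the second is $\Phi[B]\cdot[gB]^{-1}$. Thus $\Phi=g_*$. The last assertion follows from Theorem \ref{white}.
\end{proof}

A continuum is \textbf{hereditarily contractible} if all its subcontinua are contractible.

\begin{theorem}\label{czuba}
A dendroid is hereditarily contractible if and only if it is pointwise smooth.
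\end{theorem}

\begin{proof}
Czuba \cite{Cz2} proved that hereditarily contractible dendroids are pointwise smooth. Conversely, a pointwise smooth dendroid $X$ is contractible by Lemma \ref{loops} and Corollary \ref{contract}. If $A\subset X$ is a subcontinuum and $x\in A$, apply Lemma \ref{omega} to the inclusion $b:A\to X$ at $x$. The point $\omega(b)$ lies in $A$ and is initial at $x$ in $A$. So $A$ is pointwise smooth, hence contractible.
\end{proof}

Two examples mark the limits of Theorem \ref{white}.

\begin{example}\label{ex3}
\emph{There is a map $f:E\to W$ from a three dimensional continuum to a curve such that $E^C\to W^C$ is a weak homotopy equivalence, but $f$ is not a homotopy equivalence.}

Let $W$ be the pseudo-arc and $q:K\to W$ a resolution. Let $A$ be a finite acyclic $2$-complex which is not simply connected. Form $E$ by attaching $\mathrm{Cone}(A)\times K$ to $A\times W$ along $\mathrm{id}_A\times q$, and let $f$ be the projection. Since $W$ contains no arc, all homotopies into $W$ are stationary.

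Every map $b:C\to W$ lifts to $E$. For the first assertion we must extend over $C\times B^{n+1}$ each map $F:C\times S^n\to E$ lying over $b$, where $n\geq0$. It suffices to do so on a clopen neighborhood $L$ of each $l\in C$.

Let $\lambda:E\to I$ be the cone coordinate, vanishing on $A\times W$. Finitely many components $Q_j$ of $\{\lambda F(l,\cdot)>\frac14\}$ cover $\{\lambda F(l,\cdot)\ge\frac13\}$. For small $L$, we have $\lambda F>0$ on each $L\times Q_j$, and $\lambda F<\frac12$ on the rest of $L\times S^n$. As $Q_j$ is connected, the $K$-coordinate of $F$ on $L\times Q_j$ is given by a lift $\kappa_j:L\to K$ of $b$. Add one more lift, so that the number $m$ of lifts is positive.

The lifts define a map $L\times A_m\to E$, where $A_m$ is $A$ with $m$ cones attached. After we deform the region $\lambda\le\frac12$ into $A\times W$, the map $F|L\times S^n$ factors through $L\times A_m$. The complex $A_m$ is simply connected and acyclic, hence contractible. This gives the extension.

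Every section of $f$ lies in $A\times W$. Otherwise its $K$-coordinate would inject an open subset of $W$, and hence a nondegenerate continuum, into $K$. Suppose $H$ is a homotopy from $\mathrm{id}_E$ to a map $gf$. For fixed $z\in A$ and $t\in I$, the map $w\mapsto H((z,w),t)$ is a section. So $H$ contracts $A\times\{w\}$ within itself, which is impossible.
\end{example}

\begin{example}\label{exseq}
\emph{In Theorem \ref{white} the Cantor set cannot be replaced by a convergent sequence.}

Let $K$ be the countable compactum with points $k_{j,n}$, $k_j$ and $\infty$, where $k_{j,n}\to k_j$ as $n\to\infty$, and the sets $\{k_j,k_{j,1},k_{j,2},\dots\}$ converge to $\infty$. Define a compactum $E\subset(K\times I)\times[-1,1]$ as follows. The fibres over $k_j$ and $\infty$ are the whole rectangle. The fibre over $k_{j,n}$ is the segment from $(0,0)$ to $(1,(-1)^n/j)$ if $j$ is even, and from $(1,0)$ to $(0,(-1)^n/j)$ if $j$ is odd.

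The lifts to $E$ of a convergent sequence in $K$ form a convex set. It is nonempty: use the common endpoint of the segments if the limit is $k_j$, and the midpoints if the limit is $\infty$. So $E\to K$ induces a weak homotopy equivalence on spaces of convergent sequences.

A homotopy inverse would be a section. It would take the value $(0,0)$ at $k_j$ for even $j$ and $(1,0)$ for odd $j$, and so it could not be continuous at $\infty$.
\end{example}

We do not know whether convergent sequences suffice when both spaces are planar, or when both are curves.

\end{document}
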